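\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\titleformat{\section}{\large\normalfont}{\S\thesection.}{0.1cm}{}
\newcommand{\g}{\mathfrak g}
\newcommand{\hR}{\mathfrak h_{\mathbb R}}
\newcommand{\hW}{\hat W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\af}{\mathbf a}
\newcommand{\eps}{\epsilon}
\title{\large On the classification of modular invariant quantum affine $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\underline{Abstract.} Let $\g$ be a simple Lie algebra and $k$ a non-critical level. We determine all modular invariant vertex algebras in two families.
\begin{enumerate}[(a)]
\item $W_k^{min}(\g)$ is modular invariant if and only if either $k$ is admissible and not an integer, or $\g$ is not of type $A$ or $C$ and $k\in\{-1,\dots,-b\}$, where $b$ is the largest comark of $\g$.
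\item For any non-zero nilpotent $f$, the quantum Hamiltonian reduction of $L(k\Lambda_0)$, with the denominator of $k$ above an explicit bound depending on $f$, is modular invariant if and only if $k$ is admissible.
\end{enumerate}
Kac and Wakimoto proved modular invariance at the above negative integer levels in types $D$ and $E$, and at principal admissible levels.

\section{Introduction}

The normalized characters of admissible modules over an affine Lie algebra $\hat\g$ have good modular properties \cite{KW88}, and these pass to $W$-algebras under the quantum Hamiltonian reduction functor $H_f$ \cite{KRW03}. Following \cite{KW24}, we say that a conformal vertex algebra is \emph{modular invariant} when $\mathrm{tr}\,q^{L_0-c/24}$ is holomorphic for $\mathrm{Im}\,\tau>0$, invariant under a congruence subgroup, and meromorphic at the cusps.

Rational minimal $W$-algebras of non-admissible level were found by Kawasetsu \cite{Kaw18}, and further lisse ones by Arakawa and Moreau \cite{AM18}; see \cite{ACK24} for a conjecture on their rationality. Using a character formula proved in \cite{BKK24}, Kac and Wakimoto \cite{KW24} showed that $W_k^{min}(\g)$ is modular invariant for $\g=D_l,E_6,E_7,E_8$ and negative integers $k\ge-2,-3,-4,-6$, respectively. They proved the same for $H_f(L(k\Lambda_0))$ at principal admissible levels with denominator $u>\theta(x)$. Subprincipal admissible characters are treated in \cite{KW25}.

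Krylov and Suzuki \cite{KS24} extended the formula of \cite{BKK24} to the non-simply-laced types and asked about its modular properties. An appendix to their paper, written with Bezrukavnikov, shows that the coefficients in the character formula are quasi-polynomial for very distinguished cells. Some of the corresponding $W$-algebras have explicit descriptions \cite{AKMPP18,CFKLN25}. More recently, the quasi-lisse levels were classified in \cite{ADS26}, modular properties of quasi-lisse vertex algebras were studied in \cite{AvEL26}, and non-rationality of $W_k^{min}(D_l)$ for $k\in\Z_{\ge0}$ was proved in \cite{ACKLS26}. These results do not decide when the vacuum character is a modular function.

In this paper we replace both sufficient conditions of \cite{KW24} by necessary and sufficient ones, for every simple $\g$. Theorem 1 lists all modular invariant minimal $W$-algebras. Theorem 2 gives the converse of the result on admissible levels. Theorem 3 treats all nilpotent elements and all denominators at the levels attached to a finite subregular cell. We do not obtain a classification for all pairs $(f,k)$; see Remark 2.

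The main work is to rule out modular invariance at levels where the character is not given by a simple formula. We view the numerator of the character as a non-negative solution of the heat equation. Harnack's inequality and Cohen's idempotent theorem then show that modular invariance forces a certain Kazhdan--Lusztig cell to be finite. This parallels the conjectural link between cells and quasi-lisse levels in \cite{SYZ26}. For a finite cell the character is a sum of quasimodular forms, and we decide when its components of positive weight vanish.

Notation for affine Lie algebras follows \cite{Kac90}.

\section{Main Theorem}

Let $\g$ have rank $l$, positive roots $\Delta_+$, Weyl group $W$, highest root $\theta$ and lacety $r^\vee$. Let $\hR$ be the real span of the roots, with $(\theta|\theta)=2$. It contains the weight, root and coroot lattices $P,Q,Q^\vee$. Let $b$ be the largest coefficient of $\theta^\vee$ in the simple coroots. Thus $b=2$ for $B_l$ $(l\ge3)$, $D_l$ $(l\geq4)$ and $G_2$; $b=3$ for $E_6,F_4$; $b=4$ for $E_7$; and $b=6$ for $E_8$. We count $B_2$ as $C_2$.

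\underline{Theorem 1}. Let $k\ne-h^\vee$. The simple vertex algebra $W_k^{min}(\g)$ is modular invariant if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $k$ is admissible and $k\notin\Z$;
\item $\g$ is not of type $A$ or $C$, and $k\in\{-1,\dots,-b\}$.
\end{enumerate}

Let $f\neq0$ be nilpotent, with dominant Dynkin characteristic $2x$ and $\mathrm{ad}\,x$-grading $\g=\bigoplus\g_j$. Let $\Delta_+^0$ and $W^0$ be the positive roots and the Weyl group of $\g_0$. Put $\pi_f=\prod_{\alpha\in\Delta^0_+}\alpha$, $V_k=L(k\Lambda_0)$ and $\kappa=k+h^\vee$.

Suppose that $\kappa=p/u>0$, with $p,u$ coprime positive integers. Put $u_\alpha=u/r^\vee$ if $r^\vee|u$ and $\alpha$ is short, and $u_\alpha=u$ otherwise. The integral Weyl group $\hW=W\ltimes M$ of $k\Lambda_0$ acts on $\hR$, and is generated by the reflections in the \emph{walls} $(a|\alpha)\in\kappa u_\alpha\Z$. The lattice $M\subset P$ is spanned by the vectors $\gamma_\alpha=\kappa u_\alpha\alpha^\vee$; it is $pQ^\vee$ if $\gcd(u,r^\vee)=1$, and $pQ$ otherwise. Let $\A$ be the closed fundamental alcove and $s_0,\dots,s_l$ the simple reflections. For $a\in\hR$ put
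\[
\Delta(a)=\{\alpha\in\Delta_+:(a|\alpha)\in\kappa u_\alpha\Z\},\qquad \pi_a=\prod_{\alpha\in\Delta(a)}\alpha .
\]
The level $k$ is admissible exactly when $\rho$ lies in the interior of $\A$.

\underline{Theorem 2}. Let $k\neq-h^\vee$. If $\kappa\in\Q_{>0}$, assume that $(x|\alpha)<u_\alpha$ for all $\alpha\in\Delta_+$. Then $H_f(V_k)\ne0$, and $H_f(V_k)$ is modular invariant if and only if $k$ is admissible.

For $\gcd(u,r^\vee)=1$ the assumption reads $u>\theta(x)$.

\underline{Theorem 3}. Let $\kappa\in\Q_{>0}$. Assume that $|\Delta(\rho)|=1$ and that $\hW$ is not of type $\tilde A_l$ or $\tilde C_l$. If $H_f(V_k)\ne0$, then it is modular invariant if and only if $(x|\alpha)\in u_\alpha\Z\setminus\{0\}$ for some root $\alpha$.

The proofs of non-invariance apply to any subgroup of finite index in $SL_2(\Z)$.

A non-zero modular function satisfies $F(i/t)\sim Ae^{Bt}$ as $t\to+\infty$, with $A\neq0$. This settles Theorem 2 for $\kappa\notin\Q_{>0}$. Indeed, $V_k$ is then the universal affine vertex algebra \cite{GK07}, so $H_f(V_k)$ is freely generated by fields of weights $\Delta_i\ge1$ \cite{KW04}. Its character has the extra factor $t^{-\sum(\Delta_i-1/2)}$ in its asymptotics. From now on $\kappa=p/u>0$.

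Let $C_w=\sum_{z\le w}P_{z,w}(1)\,z\in\Z[\hW]$ be the Kazhdan--Lusztig basis. The group $\hW$ acts on $\C[P]$ by $we^\mu=e^{w\mu}$. Write $\nu\in P$ as $w_\nu\mu$, with $\mu\in\A$ and $w_\nu$ longest in its coset modulo the stabilizer $\hW_\mu$. The elements
\[
E_\nu=|\hW_\mu|^{-1}C_{w_\nu}e^\mu
\]
form a basis of $\Z[P]$. Let $\{c_\nu\}$ be the dual basis. We identify functionals on $\C[P]$ with functions on $P$.

Let $L_\nu$ be the irreducible $\hat\g$-module of level $k$ whose highest weight has finite part $\nu-\rho$. By \cite{KT00}, its normalized character is given by
\begin{equation}\label{KT}
\hat R\ \mathrm{ch}\,L_\nu=\sum_{\mu\in P}c_\nu(\mu)\,e^{\mu+\kappa\Lambda_0}q^{|\mu|^2/2\kappa}.
\end{equation}
We have $V_k=L_\rho$, and we put $c=c_\rho$ until \S6. This function is $W$-antiinvariant. The higher reduction cohomology of $V_k$ vanishes \cite{Ara15}. Letting $z\to0$ in the character formula of \cite{KRW03} (see \cite[(37)]{KW24}), we obtain the normalized character $F$ of $H_f(V_k)$:
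\begin{equation}\label{char}
F=\frac{\Theta}{R_f},\qquad \Theta(\tau)=\sum_{\mu\in P}c(\mu)\,\pi_f(\mu)\,q^{|\mu-\kappa x|^2/2\kappa},
\end{equation}
where $R_f=|W^0|\pi_f(\rho)\,\eta(\tau)^{\dim\g_0-\dim\g_{1/2}}\eta(\tau/2)^{\dim\g_{1/2}}$ has weight $\frac12\dim\g_0$. Hence, if $F$ is a non-zero modular function, there are $A>0$ and $r\in\mathbb R$ such that
\begin{equation}\label{asym}
t^{-\frac12\dim\g_0}\,\Theta(i\kappa/t)\sim Ae^{-\pi rt}\qquad(t\to+\infty).
\end{equation}
For $f=f_{min}$ we have $x=\theta/2$. If $k\notin\Z_{\geq0}$, then $H_{f_{min}}(V_k)=W_k^{min}(\g)$ \cite{Ara05}.

\section{Kazhdan--Lusztig cells and the heat equation}

We regard $e^\mu$ as the function $e^{2\pi i(\mu|y)}$ on the torus $T=\hR/Q^\vee$. Put $\R=\C[P]^W$ and $\chi_\mu=\sum_{w\in W}\eps(w)e^{w\mu}/\sum_{w\in W}\eps(w)e^{w\rho}\in\R$.

A function $g$ of polynomial growth on $P$ has the form $g(\mu)=\langle D_g,e^\mu\rangle$ for a distribution $D_g$ on $T$. We also regard $D_g$ as a periodic distribution on $\hR$. By Poisson summation, for $t>0$ and $a\in\hR$,
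\begin{equation}\label{heat}
\Phi_g(t,a):=t^{-l/2}\sum_{\mu\in P}g(\mu)e^{-\pi|\mu-a|^2/t}=\mathrm{vol}(T)\,\big\langle D_g,\ e^{2\pi i(a|y)-\pi t|y|^2}\big\rangle .
\end{equation}
This function solves the heat equation in $(t,a)$.

Write $g\ge0$ if $g(E_\nu)\ge0$ for all $\nu$. The structure constants of the basis $\{C_w\}$ are non-negative, so $g\ge0$ implies $g\circ C_w\ge0$. For $Z\in\Z[\hW]$, the distribution $D_{g\circ Z}$ is a combination of $W$-translates of $D_g$ multiplied by characters.

\underline{Lemma 1}. (a) Each $c_\nu$ has polynomial growth.

(b) Let $\mu\in\A\cap P$, and let $w$ run over the longest representatives of $\hW/\hW_\mu$. The numbers $\eps(w)c_\nu(w\mu)$ are all $\geq0$ or all $\le0$.

(c) If $g\ge0$ has polynomial growth and is supported on $\hW\rho$, then $\Phi_g(t,a)\ge0$ for $a\in\A$.

\underline{Proof}. (a) The value $c_\nu(w\mu)$ is a signed sum of the values $Q_{w_\nu,wz}(1)$, $z\in\hW_\mu$, of inverse Kazhdan--Lusztig polynomials. Take an untwisted affine algebra with Weyl group $\hW$, and $\lambda=-2\hat\rho$. By \cite{KT95}, $Q_{z,w}(1)$ is the multiplicity of $L(z\cdot\lambda)$ in the Verma module of highest weight $w\cdot\lambda$. Moreover, $\mathrm{ch}\,L(z\cdot\lambda)$ is a finite combination of Verma characters.

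Specialize $e^{-\alpha_i}=e^{-s}$ for all $i$. The ratio of $\mathrm{ch}\,L(z\cdot\lambda)$ to the Verma character of weight $\lambda$ becomes a non-zero Laurent polynomial in $e^{-s}$, positive for $s>0$. It is therefore at least $s^K$ for small $s$ and some $K=K(z)$. Hence $Q_{z,w}(1)s^K\le e^{s\,\mathrm{ht}(\hat\rho-w\hat\rho)}$. This height is $O(\ell(w)^2)$, so it suffices to take $s=\ell(w)^{-2}$.

(b) On the partial affine flag variety attached to $\hW_\mu$, the matrix $(\eps(zw)P_{z,w}(1))$ expresses the simple perverse sheaves through the standard ones. Its inverse has the entries $\eps(w_\nu w)c_\nu(w\mu)$. These are composition multiplicities of the standard sheaves, so they are non-negative.

(c) Let $\hat\g'=\hat\g$ if $\gcd(u,r^\vee)=1$. Otherwise let $\hat\g'$ be the twisted affine algebra with horizontal subalgebra $\g$ and translation lattice $Q$. Its Weyl group acts on weights of level $p$ as $\hW$ does. By \cite{KT00}, the $c_\nu$ are also the coefficients of the numerators of its irreducible characters of shifted level $p$.

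Since $g=\sum g(E_\nu)c_\nu$, the numerator with coefficients $g$ is the denominator of $\hat\g'$ times a series with non-negative coefficients. For $a$ in the interior of $\A$, $\Phi_g(t,a)$ is a positive multiple of the value of this numerator at a real point where all simple roots are positive. There the series converges and the denominator is positive. The boundary follows by continuity. $\square$

We use the following facts about Lusztig's $\af$-function \cite{Lus87}.
\begin{itemize}
\item The structure constant $h_{w,z,w'}(v)$ of the Hecke algebra has degree at most $\af(w')$. It vanishes unless $\af(w')\ge\af(w),\af(z)$.
\item Its coefficient $\gamma_{w,z,w'^{-1}}$ at $v^{\af(w')}$ equals $\gamma_{w',z^{-1},w^{-1}}$.
\item For the longest element of a finite parabolic subgroup, $\af=\ell$.
\item Elements that are comparable in the left preorder and have the same $\af$-value lie in one left cell.
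\item A left cell and a right cell in the same two-sided cell intersect.
\end{itemize}

Put $\af(\nu)=\af(w_\nu)$ and $d=\min_{\mu\in P}|\Delta(\mu)|$, so that $\af(\nu)\ge|\Delta(\nu)|\ge d$. Let $N$ be the span of the $E_\nu$ with $\af(\nu)>d$; it is $\hW$-stable. Give $\E=\C[P]/N$ the Hermitian form in which the remaining $E_\nu$ are orthonormal.

The algebra $\mathrm{End}_{\hW}\C[P]$ contains $\R$. Its elements move weights by a bounded distance and are bounded operators on $\ell^2(P)$.

\underline{Proposition 1}. (a) Every $X\in\mathrm{End}_{\hW}\C[P]$ preserves $N$. Its adjoint on $\E$ is induced by its adjoint on $\ell^2(P)$, and $\|X\|_\E\le\|X\|_{\ell^2(P)}$.

(b) $\af(\rho)=|\Delta(\rho)|=d$.

\underline{Proof}. (a) For $\mu,\mu'\in\A\cap P$ and $z$ longest in $\hW_\mu z\hW_{\mu'}$, let $X_z$ send $e^\mu$ to $E_{z\mu'}$ and kill the other orbits. These operators form a basis of the algebra. Since $P_{w,z}=P_{w^{-1},z^{-1}}$, the adjoint of $X_z$ on $\ell^2(P)$ is $X_{z^{-1}}$. For longest coset representatives $w$ we have
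\[
X_zE_{w\mu}=|\hW_\mu|^{-1}\sum_{w'}h_{w,z,w'}(1)E_{w'\mu'},
\]
so $X_z$ preserves $N$.

Suppose that $\af(w)=\af(w')=d$. Then $|\Delta(\mu)|=d$. The Laurent polynomial $h_{w,z,w'}$ is divisible by the balanced Poincar\'e polynomial of $\hW_\mu$, which has degree $d$. The quotient is invariant under $v\mapsto v^{-1}$ and has degree at most $0$, so it is the constant $\gamma_{w,z,w'^{-1}}$. The symmetry of $\gamma$ now proves the claim about adjoints.

For $\xi\in\C[P]$, the vector $(X^*X)^n\xi$ is supported in a ball of radius $O(n)$, and its $\ell^2$-norm is at most $\|X\|_{\ell^2}^{2n}\|\xi\|_{\ell^2}$. By Lemma 1(a), $((X^*X)^n\xi,\xi)_\E\le n^K\|X\|_{\ell^2}^{2n}$ for some $K$ and all large $n$. For a unit vector $\xi\in\E$ and $n$ a power of $2$, the Cauchy--Schwarz inequality gives $\|X\xi\|_\E^{2n}\le((X^*X)^n\xi,\xi)_\E$. Let $n\to\infty$.

(b) Every $\mu\neq\rho$ occurring in $E_\rho$ is shorter than $\rho$, hence is fixed by a reflection of $W$. Therefore every $W$-antiinvariant functional $g$ satisfies
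\begin{equation}\label{anti}
g(\chi_\mu E_\rho)=g(\chi_\mu e^\rho)=g(\mu)\qquad(\mu\in P).
\end{equation}
Choose $\mu\in\A\cap P$ with $|\Delta(\mu)|=d$. By \cite{LX88}, each two-sided cell contains a right cell whose elements have no left descent in $W$. Such a right cell meets the left cell of the longest element of $\hW_\mu$. This gives $\nu$ with $\af(\nu)=d$ and $c_\nu$ antiinvariant. As $c_\nu$ kills the $\R$-module $N$, (\ref{anti}) shows that $E_\rho\notin N$. $\square$

In particular, $d=0$ exactly when $k$ is admissible. Put
\[
\Gamma=\{\nu\in\hW\rho:\af(\nu)=d\}.
\]
The elements $w_\nu$, $\nu\in\Gamma$, form a left cell.

By Proposition 1(a), for $\xi,\xi'\in\E$ there is a $W$-invariant measure $m_{\xi,\xi'}$ on $T$ with $(\chi\xi,\xi')=\int\chi\,dm_{\xi,\xi'}$ for $\chi\in\R$. If $\xi,\xi'$ are integral combinations of the $E_\nu$, then $|W|m_{\xi,\xi'}$ has integer Fourier coefficients.

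Cohen's idempotent theorem \cite{Coh60} says that a measure on $T$ with integer Fourier coefficients is a finite integral combination of Haar measures of closed subgroups multiplied by characters. Hence its atomic part has integer Fourier coefficients and is carried by finitely many torsion points. Its non-atomic part, lifted to $\hR$, gives measure zero to every sphere.

\underline{Lemma 2}. If $\Gamma$ is infinite, there are an integer-valued function $g$ and $Z\in\Z[\hW]$ such that $c\le g\le c\circ Z$ and $D_g$ is a measure without atoms.

\underline{Proof}. Let $\Pi$ be the projection of the completion of $\E$ onto the closed span of the eigenvectors of $\R$. For integral $\xi$, the number $(\Pi\xi,E_\nu)$ is the total mass of the atomic part of $m_{\xi,E_\nu}$. It lies in $|W|^{-1}\Z$, so $\Pi\xi$ is a finite combination of the $E_\nu$. Also $\R\Pi\xi$ is finite-dimensional, and $\E$ is a finitely generated $\R$-module. Hence $\Pi E_\nu=0$ for all but finitely many $\nu$.

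Let $\mu_0\in\A\cap\hW\rho$ and $Y=\sum_{w\in\hW_{\mu_0}}w$. The span $\E_\Gamma$ of the $E_\nu$, $\nu\in\Gamma$, is generated by $e^{\mu_0}$ over $\C[\hW]$. This algebra is finite over its center $\C[M]^W$, so $\C[M]^We^{\mu_0}\subset Y\E_\Gamma$ is infinite-dimensional. The space $Y\E_\Gamma$ is spanned by the $\hW_{\mu_0}$-invariant $E_\nu$. Choose one of these with $\Pi E_\nu=0$, and put $g_1=c_\nu\circ Y\ge c_\nu$.

For $\varphi\in\C[P]$, consider the $\hW$-endomorphism which sends $e^{\mu_0}$ to $Y\varphi$ and kills the other orbits. It sends $\sum\xi(\mu)e^\mu$ to
\[
\sum_{w\in W}\Big(\sum_{\gamma\in M}\xi(w\mu_0+\gamma)e^\gamma\Big)\,w\varphi ,
\]
so its norm on $\ell^2(P)$ is at most $|W|\|\varphi\|_\infty$. Since $e^{\mu_0}=E_{\mu_0}$, Proposition 1(a) gives $\|Y\varphi\|_\E\le|W|\|\varphi\|_\infty$. Thus, for $\chi\in\R$,
\[
|g_1(\chi\varphi)|=|(Y\varphi,\bar\chi E_\nu)|\le|W|\,\|\varphi\|_\infty\,\|\chi E_\nu\|_\E .
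\]
Taking $\chi=1$ shows that $D_{g_1}$ is a measure. Letting $\chi$ tend boundedly to the indicator function of a $W$-orbit shows that it has no atoms, because $m_{E_\nu,E_\nu}$ has none.

Since $w_\nu$ and $w_\rho$ lie in one left cell, there are products $Z_1,Z_2$ of the elements $C_{s_i}$ with $c_\nu\circ Z_1\ge c$ and $c\circ Z_2\ge c_\nu$. Take $g=g_1\circ Z_1$ and $Z=Z_2YZ_1$. $\square$

\underline{Proposition 2}. Assume that either (i) $(x|\alpha)<u_\alpha$ for all $\alpha\in\Delta_+$, or (ii) $f=f_{min}$, $u=1$ and $k<0$. Then $F\ne0$. If $F$ is modular, then $\Gamma$ is finite. Moreover, with $r$ as in (\ref{asym}), $D_c$ vanishes for $|y|^2<r$, and $\Phi_c(t,a)=O(e^{-\pi rt})$ for $a$ in a non-empty open set.

\underline{Proof}. Put $Z_0=1$ in case (i) and $Z_0=C_{s_0}=1+s_0$ in case (ii). In case (ii), $w_\rho\ne1$ has no left descent in $W$, so $s_0$ is a left descent. Hence $c\circ Z_0\ge c$ in both cases.

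Let $U=\Phi_{c\circ Z_0}$. This function is $W^0$-antiinvariant, and it is non-negative on $\A$ by Lemma 1(c). In case (ii) it is also $s_0$-invariant. Near $\kappa x$, the $W^0$-chamber coincides with $\A$ in case (i), and with $\A\cup s_0\A$ in case (ii). So $v=U/\pi_f$ is non-negative in a fixed neighborhood of $\kappa x$.

Extend $v$ to an $\mathrm{Ad}$-invariant function on the compact form of $\g_0$. By Harish-Chandra's formula for the radial part of the Laplacian, it solves the heat equation there. Apply $\pi_f(\partial_a)$ to $U$ and use that $\pi_f$ is harmonic. This shows that $v(t,\kappa x)$ is a positive multiple of the left side of (\ref{asym}).

The parabolic Harnack inequality \cite{Mos64} gives $v(t,a)\le Kv(t+1,a')$ for $t\geq 1$ and $a,a'$ near $\kappa x$, with $K$ independent of $t$. As $v\not\equiv0$, we get $F\neq0$.

Suppose that $F$ is modular. On a small ball $\Omega$ in the interior of $\A$ we then have, for large $t$ and some $K_1,K_2>0$,
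\begin{equation}\label{two}
K_1e^{-\pi rt}\le U(t,a)\le K_2e^{-\pi rt},\qquad 0\le\Phi_c(t,a)\le U(t,a).
\end{equation}
By (\ref{heat}), $\Phi_c(t,a)$ is the Laplace transform of the push-forward of $e^{2\pi i(a|y)}D_c$ under $y\mapsto|y|^2$. By the support theorem for the Laplace transform, this push-forward vanishes on $(-\infty,r)$ for $a\in\Omega$. By analyticity it does so for all $a$. Hence $D_c$ vanishes for $|y|^2<r$, and so does every $D_{c\circ Z}$.

Suppose that $\Gamma$ is infinite, and take $g,Z$ from Lemma 2. For $a\in\Omega$ and every $r'<r$,
\[
U\le\Phi_{g\circ Z_0}\le\Phi_{c\circ ZZ_0}=O(e^{-\pi r't}).
\]
So the push-forward of the measure $e^{2\pi i(a|y)}D_{g\circ Z_0}$ is carried by $[r,\infty)$. By Cohen's theorem it has no atom at $r$. Dominated convergence gives $\Phi_{g\circ Z_0}=o(e^{-\pi rt})$, which contradicts (\ref{two}). $\square$

\section{Theta series and modular invariance at rational levels}

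Suppose that, for some even $n$, the function $c$ is given on each coset $\mu+nM$ by a polynomial $\psi_\mu$. Let $\psi_\mu^{(j)}$ be the component of degree $j$ of $\xi\mapsto\psi_\mu(\kappa x+\xi)$. Then $\Theta=\sum_j\Theta_j$, where
\[
\Theta_j=\sum_{\mu\in P}(\psi^{(j)}_\mu\pi_f)(\mu-\kappa x)\,q^{|\mu-\kappa x|^2/2\kappa}.
\]
The theta series $\Theta_j$ is quasimodular of weight $\frac12\dim\g_0+j$ on a congruence subgroup. The series $\Theta_0$ is modular, since $\pi_f$ is harmonic. Quasimodular forms of different weights are linearly independent. Therefore
\begin{equation}\label{crit}
F\ \text{is modular}\iff\Theta_j=0\ \text{for all }j>0 .
\end{equation}

In the rest of this section $\Gamma$ is finite. The algebra $\R$ is finite over $\C[M]^W$, which preserves $\E_\Gamma$, so $\R E_\rho$ is finite-dimensional. Hence the probability measure $m=m_{E_\rho,E_\rho}$ is supported on a finite set $S$ of torsion points. We write $y\in S$ also for the lifts of these points to $\hR$. By (\ref{anti}),
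\[
c=\sum_{y\in S}m(y)g_y,\qquad g_y(\mu):=\chi_\mu(y).
\]
Let $\sigma_y$ be the product of the positive roots $\alpha$ with $(\alpha|y)\in\Z$, and put $d_y=\deg\sigma_y$. By l'H\^opital's rule,
\begin{equation}\label{lhop}
g_y(\mu)=\frac{\sum_{w\in W}\eps(w)\sigma_y(w\mu)e^{w\mu}(y)}{\sum_{w\in W}\eps(w)\sigma_y(w\rho)e^{w\rho}(y)},
\end{equation}
and the denominator is non-zero. Consequently
\begin{equation}\label{exp}
c(\mu)=\sum_{y\in S}B_y\,\sigma_y(\mu)\,e^\mu(y),\qquad B_y\ne0,\qquad B_{wy}\sigma_{wy}\circ w=\eps(w)B_y\sigma_y .
\end{equation}
In particular, (\ref{crit}) applies. If $y$ is dominant and $(y|\theta)<1$, the product formula for the Weyl denominator gives $B_y\in i^{d_y-|\Delta_+|}\mathbb R_{>0}$.

\underline{Proposition 3}. Let $d\ge1$. Then $\max_{y\in S}d_y=d$, and every $y\in S$ with $d_y=d$ lies in the dual lattice $M^*$.

\underline{Proof}. Let $\mathcal V$ be the span of the $g_y$, $y\in S$. Its elements are the functionals $\varphi\mapsto c(\chi\varphi)=(\varphi,\bar\chi E_\rho)$ with $\chi\in\R$. Each of these is a finite combination of $W$-antiinvariant $c_\nu$ with $\af(\nu)=d$. Conversely, such $c_\nu$ lie in $\mathcal V$ by (\ref{anti}), since $m_{E_\rho,E_\nu}$ is supported on $S$.

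Consider one such $c_\nu$ on a coset $\mu+nM\subset\hW\nu$, where $n$ is even and sufficiently divisible. It is given there by a polynomial whose homogeneous components are harmonic. For $\mu'$ in the coset, $\ell(w_{\mu'})-d$ is the number of walls which miss $\mu'$ and separate it from $\A$. Count these walls root by root. We find that $\eps(w_{\mu'})\pi_\mu(\mu')$ has constant sign on the coset. By Lemma 1(b), so does $c_\nu\pi_\mu$.

Suppose that the polynomial is non-zero, with leading form $\psi$. Then $\psi\pi_\mu$ has constant sign on $\hR$. Harmonic forms of different degrees are orthogonal on the unit sphere, so $\deg\psi=d$. Also $\psi$ vanishes on the hyperplanes where $\pi_\mu$ changes sign, so $\psi\in\C\pi_\mu$.

It follows that every element of $\mathcal V$ has degree at most $d$ on $\mu+nM$, with part of degree $d$ in $\C\pi_\mu$. The degree $d$ is attained by $c$. This proves the first claim.

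Let $d_y=d$. Group the terms of (\ref{lhop}) according to the character $s$ of $M$ defined by $w^{-1}y$, and write $g_y=\sum_sg_{y,s}$. On $\mu+\gamma+nM$, with $\gamma\in M$, the polynomial of $g_{y,s}$ is $s(\gamma)$ times its polynomial on $\mu+nM$. By independence of characters, the latter lies in $\C\pi_\mu$. Hence $g_{y,s}$ vanishes at every $\mu$ lying on a root hyperplane.

Moreover, $g_{y,s}(\chi\varphi)=\chi(y)g_{y,s}(\varphi)$ for $\chi\in\R$. This holds because $\sigma_y$ is annihilated by the differential operators without constant term that are invariant under the stabilizer of $y$.

A functional with these two properties is determined by its value at $\rho$. Indeed, let $\Sigma_\lambda$ be the orbit sum of a dominant weight $\lambda$, and let $\omega_i$ be the fundamental weights. Modulo terms of smaller length,
\[
e^{w\rho}\Sigma_\lambda\equiv e^{w(\rho+\lambda)},\qquad e^{w(\rho-\omega_i)}\Sigma_{\omega_i}\equiv e^{w\rho}+e^{ws_i\rho},
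\]
and all weights shorter than $\rho$ lie on root hyperplanes. Thus each $g_{y,s}$ is a multiple of $g_y$. So only one character $s$ occurs, and it is $W$-invariant.

Invariance gives $s(\gamma_\beta)^j=1$ whenever $j\kappa u_\beta\in(M|\beta)$. Hence $s(\gamma_\beta)=1$, except possibly in two cases:
\begin{itemize}
\item $\g=C_l$ with $u$ odd, or $\g=A_1$, and $\beta$ is long;
\item $\g=B_l$ with $u$ even, and $\beta$ is short.
\end{itemize}
On the positive roots of this length, $(\rho|\beta)$ takes the values $1,\dots,l$, respectively $\frac12,\dots,l-\frac12$. Since $d\ge1$, one of these roots satisfies $(\rho|\beta)=\kappa u_\beta$, that is, $s_\beta\rho=\rho-\gamma_\beta$.

On $\rho+nM$, $g_y$ is given by a multiple $\psi$ of $\pi_\rho$, and $\psi\ne0$ since $g_y(\rho)=1$. On $s_\beta\rho+nM$ it is given both by $-\psi\circ s_\beta=\psi$ and by $s(\gamma_\beta)^{-1}\psi$. So $s(\gamma_\beta)=1$ in these cases too. Thus $s=1$. $\square$

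Let $d\ge1$. By Proposition 3, $\psi_\mu^{(d)}$ depends only on $\mu$ modulo $M$. It is zero off $\hW\rho$. For $\mu=\rho$ it is a multiple of $\pi_\rho$, whose value at $\rho$ is $\sum_{d_y=d}m(y)>0$. Fourier inversion on $P/M$ gives, for $y\in M^*$,
\begin{equation}\label{inv}
y\in S\ \text{and}\ d_y=d\iff\sum_{w\in W}\eps(w)\,e^{-w\rho}(y)\ \pi_\rho\circ w^{-1}\ne0 .
\end{equation}

\underline{Proposition 4}. Let $d\geq1$. Then $\Theta_d\ne0$ if and only if $\Delta(\kappa x)=\Delta^0_+$.

\underline{Proof}. For $w\in\hW$ with linear part $\bar w$ we have $\psi^{(d)}_{w\mu}\circ\bar w=\eps(w)\psi_\mu^{(d)}$. So in $\Theta_d$ we may replace $\pi_f$ by its antisymmetrization over the stabilizer of $\kappa x$. This is zero if $|\Delta(\kappa x)|>\deg\pi_f$. (This is the reflection argument of \cite[Lemma 1]{KW24}.)

Now let $\Delta(\kappa x)=\Delta_+^0$. Put $y_0=\rho/p$ if $\gcd(u,r^\vee)=1$, and $y_0=\rho^\vee/p$ otherwise. The shortest regular vectors of $M^*$ form the orbit $Wy_0$. The Weyl denominator identity reads
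\[
\sum_{w\in W}\eps(w)e^{2\pi i(a|wy_0)}=\prod_{\alpha\in\Delta_+}2i\sin\frac{\pi(a|\alpha)}{\kappa u_\alpha}.
\]
Applying $\pi_a(\partial)$ at the point $a$, we get
\begin{equation}\label{den}
\sum_{w\in W}\eps(w)\,\pi_a(wy_0)\,e^{2\pi i(a|wy_0)}\ne0\qquad(a\in\hR).
\end{equation}
By (\ref{den}) with $a=-\rho$, the polynomial in (\ref{inv}) for $y=y_0$ does not vanish at $y_0$. So $y_0\in S$ and $d_{y_0}=d$.

By Poisson summation, $t^{-\frac12\dim\g_0}\Theta_d(i\kappa/t)$ is a non-zero multiple of
\[
\sum_{y\in S,\ d_y=d}B_y\big(t^d\sigma_y(y)\pi_f(y)+\text{lower powers of }t\big)\,e^{2\pi i\kappa(x|y)-\pi t|y|^2},
\]
where the sum runs over all lifts. Here $y\in M^*$, and $\sigma_y(y)\neq0$ only for regular $y$. Hence the coefficient of $t^de^{-\pi t|y_0|^2}$ is $B_{y_0}\sigma_{y_0}(y_0)$ times the sum (\ref{den}) with $a=\kappa x$. It is non-zero, so $\Theta_d\ne0$. $\square$

\underline{Proof of Theorem 2}. We have $F\ne0$ by Proposition 2. If $k$ is admissible, then $d=0$, $\Gamma=\{\rho\}$ and $c$ is periodic, so $F$ is modular by (\ref{crit}). Otherwise $d\ge1$. If $F$ were modular, $\Gamma$ would be finite by Proposition 2. Proposition 4 would then contradict (\ref{crit}). $\square$

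\underline{Proof of Theorem 3}. For $d=1$, the left cell corresponding to $\Gamma$ consists of the elements with a unique reduced expression ending in a given simple reflection. It is finite exactly when $\hW$ is not of type $\tilde A_l$ or $\tilde C_l$ \cite[3.8]{Lus83}. Now apply (\ref{crit}) and Proposition 4. $\square$

\underline{Remark 1}. In the modular cases of Theorem 3, the character is
\[
F=R_f^{-1}\sum_{\mu\in P}\psi_\mu(\kappa x)\,\pi_f(\mu)\,q^{|\mu-\kappa x|^2/2\kappa}.
\]
The linear polynomials $\psi_\mu$ can be read off from \cite{BKK24,KS24}.

\section{Modular invariance of $W_k^{min}(\g)$ for negative integer $k$}

For $f=f_{min}$, the assumption of Theorem 2 holds unless $\kappa$ is a positive integer. So it remains to prove Theorem 1 for $u=1$. In this section $k<0$.

The set $\A\cap P$ consists of the dominant weights of level $p=h^\vee+k$. One of them has exactly one zero label if and only if $k\geq-b$. Hence $d=1$ exactly when $k\ge-b$. Theorem 3, with $\alpha=\theta$, gives modular invariance in case (ii) of Theorem 1.

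Conversely, let $F$ be modular. Then $\Gamma$ is finite by Proposition 2, which excludes types $A$ and $C$ if $d=1$. It remains to prove the following.

\underline{Proposition 5}. Let $f=f_{min}$, $u=1$ and $k<0$. If $F$ is modular, then $d=1$.

Let $\check G$ be the adjoint Langlands dual group, with Lie algebra $\check\g$ and Springer resolution $\tilde{\mathcal N}\to\mathcal N$. To each $w\in\hW$ is attached a nilpotent orbit $\mathbb O_w\subset\mathcal N$, depending only on its two-sided cell. We use the following results.
\begin{enumerate}[(A)]
\item $\af(w)$ is the dimension of the Springer fiber over $\mathbb O_w$. The two-sided cell is finite if and only if $\mathbb O_w$ is distinguished \cite[Theorems 4.8, 8.1]{Lus89}.
\item If $w'\le_{LR}w$, then $\mathbb O_{w'}\subset\overline{\mathbb O}_w$ \cite[Theorem 4]{Bez09}.
\item Identify the antispherical module $\Z[M]$ with $K^{\check G}(\tilde{\mathcal N})$, so that the monomials are the classes of line bundles. The class of a sheaf supported over a closed invariant set $X\subset\mathcal N$ is a combination of the images of the $C_w$ with $\mathbb O_w\subset X$. See \cite[\S11.3]{Bez16} and the introduction of \cite{BKK24}.
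\item For rational dominant $\lambda$, let $\check\g_{\geq1}(\lambda)$ be the sum of the root spaces with $(\lambda|\alpha^\vee)\ge1$. If it contains a nilpotent element with dominant characteristic $2\lambda_*$, then $|\lambda|\ge|\lambda_*|$, with equality only for $\lambda=\lambda_*$. This is the optimality of the Dynkin cocharacter \cite{Kem78,Pre03}.
\end{enumerate}

\underline{Proof of Proposition 5}. Since $\Gamma$ is finite, so is the two-sided cell of $w_\rho$. Indeed, it has finitely many left cells, and in Lusztig's asymptotic ring every basis element of one of them occurs in a product $t_{w_\nu}t_z$, with $\nu\in\Gamma$ and $z$ fixed. By (A), $\mathbb O=\mathbb O_{w_\rho}$ is distinguished, hence even. Let $2\lambda_*$ be its dominant characteristic. Then $\lambda_*\in P$, and exactly $d$ positive roots are orthogonal to $\lambda_*$.

\emph{Step 1: the shortest vectors of $S$ form the orbit $W\lambda_*/p$, and $(\lambda_*|\theta)<p$.} By (\ref{heat}) and (\ref{exp}),
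\[
\Phi_c(t,a)=\mathrm{vol}(T)\sum_{y\in S}B_y\,\sigma_y(a+ity)\,e^{2\pi i(a|y)-\pi t|y|^2}.
\]
By Proposition 2 and (\ref{two}), the minimum of $|y|^2$ on $S$ is $r$. The same bounds show that $\sigma_y(a+ity)$ does not depend on $t$ when $|y|^2=r$. Take such a $y=\lambda/p$ with $\lambda$ dominant. Minimality gives $(y|\theta)\le1$, and independence of $t$ excludes equality. So $\sigma_y$ is the product of the positive roots orthogonal to $\lambda$.

The subbundle of $\tilde{\mathcal N}$ with fiber $\check\g_{\ge1}(\lambda)$ lies over the closed set $X=\check G\cdot\check\g_{\geq1}(\lambda)$. By the Koszul resolution, its structure sheaf has, up to a unit, the class
\[
\varphi=\prod_{\alpha\in\Delta_+,\ (\lambda|\alpha^\vee)<1}(1-e^{p\alpha^\vee}).
\]
The leading Taylor term of $\varphi$ at $y$ is a non-zero multiple of $\sigma_y$. Choose $\xi\in\C[P]$ with $\xi(y)=1$, vanishing to order greater than $d$ at the other points of $S\subset T$. Then $c(\varphi\xi)\neq0$ by (\ref{exp}).

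The functional $Z\mapsto c(Z\xi)$ on $\Z[\hW]$ factors through the antispherical module. It kills $C_w$ unless $w_\rho\le_{LR}w$. By (B) and (C), $\mathbb O\subset X$. By (D), $|\lambda_*|\le|\lambda|$, with equality only for $\lambda=\lambda_*$.

Consider the $\check\g$-module of highest weight $\theta^\vee$. An element of $\mathbb O\cap\check\g_{\ge1}(\lambda)$ raises the eigenvalues of $\lambda$ by at least $1$, and its $2(\lambda_*|\theta)$-th power is non-zero. Hence $(\lambda_*|\theta)\le(\lambda|\theta)<p$. So $y_*=\lambda_*/p\in M^*$ has $d_{y_*}=d$. Put $\sigma=\sigma_{y_*}$.

It remains to check that $y_*\in S$. The polynomial
\[
\Psi=\sum_{w\in W}\eps(w)\,e^{-w\rho}(y_*)\ \sigma\circ w
\]
has degree $d$ and is antiinvariant under the reflections in $\Delta(\rho)$. Also $\Psi(\rho)\neq0$, since it is the complex conjugate of the denominator of (\ref{lhop}). So $\Psi$ is a non-zero multiple of $\pi_\rho$. Pairing the polynomial in (\ref{inv}) with $\sigma$ gives $\pi_\rho(\partial)\Psi\ne0$. Hence $y_*\in S$.

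\emph{Step 2: the leading coefficient.} By (\ref{crit}), $\Theta=\Theta_0$. Apply Poisson summation to $\Theta_0$, and use Step 1 and the phase of $B_{y_*}$. We find that the constant $A$ in (\ref{asym}) is a positive multiple of $\sum_\beta I(\beta)$. Here $\beta$ runs over the long roots, and
\[
I(\beta)=i^{\,d+3-2h^\vee}\,\eps(w)\,\sigma(\beta)\,\pi_f(w\lambda_*)\,(-1)^{(\beta|\lambda_*)}
\]
for any $w\in W$ with $w\beta=\theta$. We have used $|\Delta_+|-|\Delta_+^0|=2h^\vee-3$.

The function $I$ is invariant under the stabilizer of $\lambda_*$, and $I(-\beta)=(-1)^{d+1}I(\beta)$. Since $A>0$, $d$ is odd and $\sigma(\beta)\ne0$ for some long root $\beta$.

Order the root system $\lambda_*^\perp$ by the functional $(\,\cdot\,|\beta)$. Every positive root other than $\beta$ takes the value $1$, and so is simple. Hence this root system is $A_2$ or $dA_1$. In the latter case $d\le4$ by Bessel's inequality. Thus $d=1$ or $d=3$.

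\emph{Step 3: $d\ne3$.} By the Bala--Carter classification \cite{CM93}, the distinguished orbits with three-dimensional Springer fiber are $E_6(a_3)$, $E_7(a_3)$, $E_8(a_3)$, and the classical orbits with partitions $(2l-5,5,1)$, $(2l-6,6)$ and $(2l-7,7)$. In the classical cases, the three factors of $\sigma$ involve disjoint sets of coordinates. A root has at most two non-zero coordinates, so $\sigma(\beta)=0$ for all $\beta$, contrary to Step 2.

In type $E$, $\lambda_*$ has label $0$ at the three neighbors $\alpha_2,\alpha_3,\alpha_5$ of the branch node $\alpha_4$, and label $1$ elsewhere. Let $\sigma(\beta)\neq0$. Using the stabilizer of $\lambda_*$, we may assume that $(\beta|\alpha_j)=-1$ for $j=2,3,5$. Then $\gamma=2\beta+\alpha_2+\alpha_3+\alpha_5$ is a root.

Let $\gamma'$ be the root obtained in the same way from $\alpha_4$. Then $(\gamma-\gamma')/2\in Q$, which forces $\gamma=\pm\gamma'$. So $\beta$ is conjugate to $\pm\alpha_4$ under the stabilizer of $\lambda_*$. Thus $A$ is a positive multiple of $I(\alpha_4)$.

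Choose $w$ so that it keeps the positive roots orthogonal to $\alpha_4$ positive. Then $\pi_f(w\lambda_*)>0$. There are $h^\vee-2$ positive roots with $(\alpha|\alpha_4)<0$, so $\eps(w)=(-1)^{h^\vee-2}$. Also $\sigma(\alpha_4)=-1$ and $(\alpha_4|\lambda_*)=1$. The sign of $I(\alpha_4)$ is therefore $(-1)^{3-h^\vee}(-1)^{h^\vee-2}=-1$. This contradicts $A>0$. $\square$

\section{Non-negative integer levels}

Let $k\in\Z_{\ge0}$. We complete the proof of Theorem 1 by showing that $W_k^{min}(\g)$ is not modular invariant.

By \cite{Ara05}, the functor $H_{f_{min}}$ is exact, kills $V_k$, and sends $L_{s_0\rho}$ to $W_k^{min}(\g)$. So (\ref{char}) holds with $c=c_{s_0\rho}$. For $\g=sl_2$, the module $L_{s_0\rho}$ is the whole maximal submodule of the vacuum module. Then $W_k^{min}(\g)$ is freely generated, and the argument of \S2 applies. Assume that $l\ge2$.

The value $c(w\rho)$ is the coefficient of $C_{s_0}$ in $w$. We recall how to compute it; compare \cite{BKK24,KS24}. By \cite[3.8]{Lus83}, the $W$-graph $\mathcal G$ of the left cell of $s_0$ is as follows. Its vertices are the elements with a unique reduced expression ending in $s_0$, and its edges are the pairs $\{w,s_iw\}$.

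Regard $\mathcal G$ as a simply-laced Dynkin diagram, and let $\Lambda$ be the fundamental weight of the vertex $s_0$. Let $s_i$ act as the product of the reflections in the vertices whose first letter is $s_i$. Send $C_1$ to $\Lambda$, send $C_z$, $z\in\mathcal G$, to $-\eps(z)$ times the simple root $z$, and send the other $C_z$ to $0$. This intertwines the sign twist of the regular representation with the action just defined. Hence, for $w\in W$ and $\gamma\in M$,
\[
c(w\rho+\gamma)=-\eps(w)\,n(\gamma),\qquad n(\gamma)=(\Lambda|\Lambda-t_\gamma\Lambda)=\tfrac12|\Lambda-t_\gamma\Lambda|^2 ,
\]
where $t_\gamma\in\hW$ is the translation by $\gamma$. Note also that the points of $\hW\rho$ nearest to $\kappa x$ are $W^0\rho\cup W^0s_0\rho$.

\emph{Types $B,D,E,F,G$.} Here $\mathcal G$ is an affine Dynkin diagram. So $\hW$ acts, through the affine Weyl group of $\mathcal G$, on a Euclidean space containing $\Lambda$. The image is infinite, since a Coxeter element maps to a Coxeter element. A sublattice of finite index in $M$ therefore acts by translations, through a non-zero $W$-equivariant linear map. On the orthogonal complement of the image of this map, $\hW$ acts through a finite group. It follows that
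\[
n(\gamma)=K|\gamma|^2+(\text{a periodic function}),\qquad K>0 .
\]
Thus (\ref{crit}) applies, with $\psi_\mu(\xi)=-\eps(w)K|\xi-w\rho|^2+\mathrm{const}$ for $\mu\in w\rho+M$.

Put $\xi_0=\rho-\kappa x$. The points $\rho$ and $s_0\rho$ contribute $2K|\xi_0|^2$ and $-2K(\xi_0|\xi_0+p\theta)$, respectively, to $\psi^{(1)}_\mu(\mu-\kappa x)$. The sum of these is $2Kp(k+1)$. So the lowest coefficient of $\Theta_1$ is $2Kp(k+1)|W^0|\pi_f(\rho)\ne0$, and $F$ is not modular.

\emph{Types $A,C$.} Let $\gamma_j\in\Z$ be the standard coordinates of $\gamma/p\in Q^\vee$. In type $A$, $\mathcal G$ is an infinite line, $\hW$ acts by affine permutations of $\Z$, and $n(\gamma)$ counts the non-positive integers made positive. This gives $n(\gamma)=\frac12\sum|\gamma_j|$. In type $C$, $\mathcal G=D_\infty$, $\Lambda$ is a spin weight, and $n(\gamma)$ is half the number of its coordinates that change sign. This gives $n(\gamma)=\lceil\frac12\sum|\gamma_j|\rceil$.

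Let $c'$ and $\Theta'$ be obtained from $c$ and $\Theta$ by replacing $n(\gamma)$ with $\frac12\sum|\gamma_j|$. The difference $c-c'$ is periodic, so $\Theta-\Theta'$ is modular of weight $\frac12\dim\g_0$. The points $W^0s_0\rho$ give $\Theta'$ a non-zero lowest term. If $F$ were modular, $\Theta'$ would therefore satisfy (\ref{asym}) with some $A\neq0$.

For $j\in\Z$ we have $|j|=-\frac12\,\mathrm{f.p.}\!\int_0^1e^{2\pi ijs}\sin^{-2}(\pi s)\,ds$, where f.p.\ denotes the finite part. Hence $D_{c'}$ is a locally finite sum of distributions supported on lines, each the finite part of a meromorphic density with at most double poles.

Parametrize each line by the distance $s$ from its point nearest to the origin. Apply $\pi_f(\partial_a)$ to (\ref{heat}) at $a=\kappa x$, and group the lines by their squared distance $r$ from the origin. We get
\[
t^{-\frac12\dim\g_0}\Theta'(i\kappa/t)=\sum_re^{-\pi rt}\ \mathrm{f.p.}\!\int_{\mathbb R}\phi_r(s)\,e^{-\pi ts^2}ds ,
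\]
where $r$ runs over a discrete set and the $\phi_r$ are even meromorphic functions.

Take the least $r$ with $\phi_r\neq0$, and let $s^{2j}$ be the leading Laurent term of $\phi_r$ at $0$. By Laplace's method, the sum is asymptotic to a non-zero multiple of $t^{-j-1/2}e^{-\pi rt}$. This contradicts (\ref{asym}), and Theorem 1 is proved. $\square$

\underline{Remark 2}. For $f\ne f_{min}$, the pairs $(f,k)$ outside Theorems 2 and 3 are not decided here. One obstacle is that the proof of Proposition 2 needs a non-negative solution of the heat equation in a neighborhood of $\kappa x$. Lemma 1 provides such solutions only on the fundamental alcove.

\end{document}
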